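# A short proof of the Dyachenko–Karp representation for ratios of Gauss hypergeometric functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyachenko and Karp computed the jump of ${}_2F_1(a+n_1,b+n_2;c+m;z)/{}_2F_1(a,b;c;z)$ across $[1,\infty)$ for arbitrary integer shifts, and deduced an integral representation of this ratio. We give a short proof of the full theorem, including the explicit density and all five parameter ranges, using only textbook facts. Meijer's $G$-function, duality identities, Runckel's theorem and the case analysis of asymptotic expansions are not needed. Their criterion for membership in the generalized Nevanlinna classes follows as a corollary.

## 1. The theorem

Write $F(a,b;c;z)$ for ${}_2F_1(a,b;c;z)$ on $\Omega=\mathbb C\setminus[1,\infty)$. The *banks* are the points $x\pm i0$ with $x>1$. Put $x_+=\max(x,0)$, and $(x)_k=\Gamma(x+k)/\Gamma(x)$ for $k\in\mathbb Z$.

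Let $a,b,c\in\mathbb R$ and $n_1,n_2,m\in\mathbb Z$. Put $(a',b',c')=(a+n_1,b+n_2,c+m)$ and assume throughout that $c,c'\notin-\mathbb N_0$. Set

$$F=F(a,b;c;z),\qquad G=F(a',b';c';z),\qquad R=G/F,$$

$$s=c-a-b,\qquad s'=c'-a'-b',\qquad l=(s-s')_+,\qquad p=(s'-s)_+,$$

$$\underline n=\min(n_1,n_2),\qquad \overline n=\max(n_1,n_2),\qquad r=l+m_+-\underline n-1.$$

Call the parameters *generic* if none of $a,b,c,a-b,c-a,c-b,s$ is an integer. A tilde denotes the interchange $(a,n_1)\leftrightarrow(b,n_2)$. For generic parameters and $0<t<1$ define

$$B=-\frac{\Gamma(c)\Gamma(c')}{\Gamma(a)\Gamma(b)\Gamma(c'-a')\Gamma(c'-b')},\qquad P(t)=t^{-\underline n}(1-t)^p\big(T(t)+\widetilde T(t)\big),$$

where

$$T(t)=\frac{(1-b)_{-n_2}(c-b)_{m-n_2}}{(a-b)_{n_1-n_2+1}}\,t^{n_1}F(b,1-c+b;1-a+b;t)\,F(1-b',c'-b';1+a'-b';t).$$

Finally, let $\xi_1\le\xi_2\le\xi_3\le\xi_4$ be the numbers $a,b,c-a,c-b$ in order.

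**Theorem** (Dyachenko–Karp [1]).

**(a)** *For generic parameters, $P$ is a polynomial of degree at most $r$ (zero if $r<0$). Its coefficient of $t^k$ is $\sum_{i=0}^{p}(-1)^i\binom pi K_{k-\overline n-i}$, where $K_j=L_j+\widetilde L_j$ and*

$$L_j=\frac{(1-b)_j(c-b)_{m+j}}{(a-b)_{n_1+j+1}(j+n_2)!}\;{}_4F_3\!\left(\begin{matrix}-j-n_2,\ b,\ 1-c+b,\ b-a-n_1-j\\ b-j,\ 1-c+b-m-j,\ 1-a+b\end{matrix};1\right),$$

*with $L_j=0$ for $j<-n_2$. The polynomial $\Pi=BP$ extends continuously to all parameters. For all parameters and all $x>1$ with $F(x+i0)\neq0$,*

$$\operatorname{Im}R(x\pm i0)=\pm\pi\rho(x),\qquad \rho(x)=\frac{x^{l-\underline n-c}(x-1)^{s-l}\,\Pi(1/x)}{|F(x+i0)|^2}.$$

**(b)** *$F$ has no zeros in $\Omega$ or on the banks if one of the following holds:*

- (I) $-1<\min(a,b)\le c\le\max(a,b)\le0$;
- (II) $-1<\min(a,b)\le0\le\max(a,b)\le c$;
- (III) $-1<c\le\min(a,b)\le0\le\max(a,b)<c+1$;
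- (IV) $0\le\min(a,b)\le c$ *and* $\max(a,b)<c+1$;
- (V) $a,b,c,c-a,c-b$ *are negative non-integers,* $\lfloor\xi_1\rfloor+1=\lfloor\xi_4\rfloor$ *and* $\lfloor\xi_2\rfloor=\lfloor\xi_3\rfloor$.

**(c)** *Suppose that $F$ has no zeros in $\Omega$ or on the banks, and that $(1-z)R(z)\to0$ as $z\to1$. Suppose that $R(z)-Q(z)=o(z^N)$ as $z\to\infty$, where $N\in\mathbb N_0$ and $Q$ is a real polynomial divisible by $z^N$. Then, with an absolutely convergent integral,*

$$R(z)=Q(z)+\sum_{k=0}^{N-1}\frac{R^{(k)}(0)}{k!}z^k+z^N\int_1^\infty\frac{\rho(x)\,dx}{x^N(x-z)},\qquad z\in\Omega.$$

**(d)** *If $n_1,n_2\ge0$ and none of $a,b,c-a,c-b,a',b',c'-a',c'-b'$ lies in $-\mathbb N_0$, then the hypothesis at infinity in* (c) *holds with $N=0$ and a constant $Q$.*

Part (a) comprises Theorems 2.8 and 2.11 of [1], and our $P$ is their $P_r$. "Degree $r$" there must be read as "at most $r$", since the top coefficient can vanish [1, Example 6].

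Parts (b)–(d) give the main representation theorem [1, Theorem 2.12]. Its hypothesis $R\sim C(1-z)^\nu\log^\epsilon(1-z)$ with $\nu>-1$ implies our hypothesis at $z=1$. The weaker hypothesis already appears in [2].

## 2. Earlier work and what is new

Belevitch [4] found the density for the Gauss ratio, $(n_1,n_2,m)=(0,1,1)$. The general theorem is due to Dyachenko and Karp [1]. Their sequel [2] allows poles and stronger singularities. It takes the boundary formula and the integrability estimates from [1], and also relies on Runckel's theorem. I know of no simpler earlier proof. The comparison below is with [1] and [2]; I have not examined the later article [3] by the same authors.

The contribution of this note is the proof.

| Step | Proof in [1] | Proof here |
|---|---|---|
| Boundary formula | Meijer $G$ boundary values [5], a duality identity of Ebisu [6] and Karp–Kuznetsov [7], and coefficients from [8] | Abel's Wronskian formula and Liouville's theorem; the duality identity is a by-product |
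| Absence of zeros | Runckel's count of zeros [10], applied range by range | (I)–(V) reduce to one positivity condition, under which a Möbius recursion preserves a half-plane |
| Convergence of the integral | Three lemmas on asymptotics, with logarithmic and degenerate subcases | Automatic, because the density has constant sign near each endpoint |
| Nevanlinna classes | Continued fractions and the factorization theorem of [13, 14] | The same Cauchy formula and a rank bound |

Several ideas are borrowed. Identifying a determinant of contiguous solutions from its local exponents goes back to Riemann, and Ebisu [6] made the resulting three-term relations explicit. Much more general duality identities are proved by residues in [7, 9].

The recursion in Section 5 is a form of Gauss's continued fraction, viewed as one of Wall's $g$-fractions [11]. Küstner [12] used this viewpoint for $0\le a\le c+1$, $0\le b\le c$. The observation here is that, up to symmetry, it covers all five ranges, including (V).

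## 3. Textbook facts

We use the following facts about the hypergeometric function [15, §§2.7, 15.8, 15.10].

**The differential equation.** With $\theta=z\,d/dz$,
$$\theta(\theta+c-1)F=z(\theta+a)(\theta+b)F.$$
The only singular points are $0,1,\infty$. Hence $F$ continues analytically across each bank, and $F(x+i0)=\overline{F(x-i0)}$ depends continuously on $(a,b,c)$.

**Euler's transformation.** $F(a,b;c;z)=(1-z)^{s}F(c-a,c-b;c;z)$.

**The connection formula.** For $a-b\notin\mathbb Z$ and $|\arg(-z)|<\pi$,
$$F=\frac{\Gamma(c)\Gamma(b-a)}{\Gamma(b)\Gamma(c-a)}(-z)^{-a}F(a,1-c+a;1-b+a;1/z)+(a\leftrightarrow b).\tag{1}$$
If $a,b,c-a,c-b\notin-\mathbb N_0$, then (1) and its limiting form [15, (15.8.8)] give
$$F\sim C(-z)^{-\min(a,b)}\log^{\delta}(-z)\qquad(z\to\infty).\tag{2}$$
Here $C\ne0$ is real, $\delta=1$ if $a=b$, and $\delta=0$ otherwise.

**Frobenius expansions.** Put $\zeta=1-z$ near $1$ and $\zeta=-1/z$ near $\infty$. The local exponents are $0,s$ and $a,b$, respectively. So $F$ and $G$ are finite sums of terms $\zeta^\mu(\log\zeta)^k\phi(\zeta)$, with $\mu$ real, $k\in\{0,1\}$ and $\phi$ holomorphic at $0$.

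Any nonzero sum of this kind is asymptotic to a single term $C\zeta^\mu\log^k\zeta$, uniformly for $|\arg\zeta|\le\pi$. Applied to $F$ and $G$, this shows that $F$ has finitely many zeros in $\Omega$ and on the banks, and that $R$ has at most power growth at $1$ and $\infty$. Applied also to $G-QF$, it shows that the limits assumed in (c) are uniform as soon as they hold along one ray.

## 4. The boundary formula: proof of (a)

In this section, functions of $x>1$ are evaluated on the upper bank. For all parameters, define a function $\Pi$ on $(0,1)$ by
$$J(x):=\operatorname{Im}\big(G\overline F\big)=\pi x^{l-\underline n-c}(x-1)^{s-l}\,\Pi(1/x).\tag{3}$$
Since $\operatorname{Im}R=J/|F|^2$, we only have to identify $\Pi$. In Steps 1–4 the parameters are generic.

**Step 1: $x^r\Pi(1/x)$ is rational, with no finite pole except possibly $x=1$.**

Put $\alpha=\min(a,a')$, $\beta=\min(b,b')$, $\gamma=\max(c,c')=c+m_+$, and $H=F(\alpha,\beta;\gamma;z)$. The ratio of the $k$th Taylor coefficients of $F$ and $H$ is
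$$\frac{(\alpha+k)_{a-\alpha}\,(\beta+k)_{b-\beta}\,(c+k)_{\gamma-c}}{(\alpha)_{a-\alpha}\,(\beta)_{b-\beta}\,(c)_{\gamma-c}},$$
a real polynomial in $k$. So $F$ is a real polynomial in $\theta$ applied to $H$. The same holds for $G$.

With $y=z/(1-z)$ and $\eta=\gamma-\alpha-\beta-1$, we have
$$\theta^2H=(1-\gamma-\eta y)\,\theta H+\alpha\beta y\,H,\qquad \theta y=y+y^2.\tag{4}$$
By induction, every $\theta^kH$ lies in $\mathbb R[y]H+\mathbb R[y]\theta H$. Hence
$$F=A_1H+A_2\,\theta H,\qquad G=A_3H+A_4\,\theta H,\qquad A_i\in\mathbb R[y].$$
It follows that $J=(A_1A_4-A_2A_3)W$, where $W=\operatorname{Im}(\overline H\,\theta H)$.

By (4), $\theta W=(1-\gamma-\eta y)W$, so $W=Cx^{1-\gamma}(x-1)^\eta$ for a constant $C$. Since $1-\gamma-(l-\underline n-c)=-r$, we obtain
$$\pi x^r\Pi(1/x)=C\,(A_1A_4-A_2A_3)\,(x-1)^{\eta-s+l}.$$
The last exponent is an integer, which proves the claim.

**Step 2: there is no pole at $x=1$.**

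Since $s,s'\notin\mathbb Z$, near $z=1$ we have
$$F=f_1+(1-z)^sf_2,\qquad G=g_1+(1-z)^{s'}g_2,$$
with $f_i,g_i$ holomorphic. These four functions are real on the real axis, because $F$, $G$ and the Frobenius bases are real to the left of $1$. As $s-s'\in\mathbb Z$, only the cross terms contribute to $J$:
$$J=\sin(\pi s)(x-1)^sg_1f_2-\sin(\pi s')(x-1)^{s'}g_2f_1.$$
Since $\min(s,s')=s-l$, the function $\Pi(1/x)$ is bounded as $x\downarrow1$. Thus $x^r\Pi(1/x)$ is a polynomial in $x$.

**Step 3: $\Pi=BP$.**

Put $t=1/x$. By (1), $F=e^{i\pi a}U+e^{i\pi b}\widetilde U$ and $G=e^{i\pi a'}V+e^{i\pi b'}\widetilde V$, where
$$U=\frac{\Gamma(c)\Gamma(b-a)}{\Gamma(b)\Gamma(c-a)}\,t^aF(a,1-c+a;1-b+a;t)$$
and $V$ is the same real expression in $a',b',c'$. Again only the cross terms contribute:
$$J=\sin\pi(a'-b)\;V\widetilde U+\sin\pi(b'-a)\;\widetilde VU.$$

The reflection formula gives $\sin\pi(a'-b)\,\Gamma(b'-a')=-(-1)^{n_2}\pi/\Gamma(1+a'-b')$. So the constant factor in the first term is
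$$\pi B\cdot\frac{(-1)^{n_2}\Gamma(b)}{\Gamma(b')}\cdot\frac{\Gamma(c'-b')}{\Gamma(c-b)}\cdot\frac{\Gamma(a-b)}{\Gamma(1+a'-b')}=\pi B\,\frac{(1-b)_{-n_2}(c-b)_{m-n_2}}{(a-b)_{n_1-n_2+1}}.$$
Euler's transformation turns the series in $V$ into $(1-t)^{s'}F(1-b',c'-b';1+a'-b';t)$. The second term is the tilde of the first, and $\widetilde B=B$. Therefore
$$J=\pi B\,t^{a+b}(1-t)^{s'}(T+\widetilde T)=\pi\,t^{a+b+\underline n}(1-t)^{s-l}\,BP(t).$$
Comparison with (3) gives $\Pi=BP$.

**Step 4: degree and coefficients.**

By its definition, $P$ is bounded as $t\to0$. So the polynomial $x^r\Pi(1/x)$ has degree at most $r$. Hence $\Pi$ and $P=\Pi/B$ are polynomials in $t$ of degree at most $r$.

Multiplying the two series in $T$, we find that its coefficient of $t^{n_1+n_2+j}$ is
$$\sum_{i=0}^{j+n_2}\frac{(b)_i(1-c+b)_i}{(1-a+b)_i\,i!}\cdot\frac{(1-b)_{j-i}(c-b)_{m+j-i}}{(a-b)_{n_1+j+1-i}\,(j+n_2-i)!}.$$
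This equals $L_j$, by applying $(u)_{k-i}=(-1)^i(u)_k/(1-u-k)_i$ to the four factors of the second fraction. Thus $P=(1-t)^p\sum_jK_jt^{j+\overline n}$, which is the stated coefficient formula.

**Step 5: arbitrary parameters.**

Generic parameters are dense. For fixed $t$, the value $\Pi(t)$ defined by (3) is continuous in $(a,b,c)$. By Lagrange interpolation at $r+1$ fixed points, $\Pi$ is therefore always a polynomial of degree at most $r$, with coefficients continuous in $(a,b,c)$. The lower bank follows by conjugation. ∎

## 5. Absence of zeros: proof of (b)

If some $\xi_i=0$, then $F$ equals $1$ or $(1-z)^s$, and we are done. Otherwise no $\xi_i$ lies in $-\mathbb N_0$: in (I)–(IV) all four exceed $-1$, and in (V) none is an integer.

**The banks.** Apply (a) to the shift $(0,0,1)$. Then $r=0$ and
$$P=P(0)=\frac{c-b}{a-b}+\frac{c-a}{b-a}=1.$$
By continuity, $\Pi=B$ for all parameters, and $B\ne0$ for ours. By (3), $\operatorname{Im}(G\overline F)\neq0$ for every $x>1$. So $F$ does not vanish on the banks.

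**One condition in place of five.** We claim that
$$(\xi_2+j)(\xi_3+j)>0\quad\text{and}\quad(\xi_1+1+j)(\xi_4+j)>0\qquad(j\in\mathbb N_0).$$
In (V), the two factors of each product are non-integers with the same integer part. In (I), (II), (III), (IV), the number of negative $\xi_i$ is respectively $3$, $1$, $3$, and at most $1$. In these cases $\xi_4>0$ and $\xi_2\xi_3>0$, and the claim follows because $\xi_1>-1$.

Interchanging $a,b$ and applying Euler's transformation change neither the zeros of $F$ nor the $\xi_i$. So we may assume $a=\xi_4$. Then $c-a=\xi_1$, and the claim says that all the numbers
$$\tau_{2j}=\frac{c-b+j}{b+j},\qquad \tau_{2j+1}=\frac{c-a+1+j}{a+j}$$
are positive.

**A Möbius recursion.** Start from $(a_0,b_0,c_0)=(a,b,c)$ and let
$$(a_{k+1},b_{k+1},c_{k+1})=(b_k+1,\;a_k,\;c_k+1).$$
Then $\tau_k=(c_k-b_k)/b_k$. Put $F_k=F(a_k,b_k;c_k;z)$ and $E_k=F(a_k-1,b_k;c_k;z)$. Comparing Taylor coefficients gives
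$$c_kF_k=b_kF_{k+1}+(c_k-b_k)E_{k+1},\qquad c_kE_k=c_kF_k-b_kzF_{k+1}.$$
Let $w=\sqrt{1-z}$, so that $\operatorname{Re}w>0$ in $\Omega$, and let $\varphi_k=E_k/(wF_k)$. The two relations yield
$$\varphi_k=M(\tau_k\varphi_{k+1}),\qquad M(u)=\frac{w+u}{1+wu}.$$
Direct calculation shows that
$$\operatorname{Re}M(u)=\frac{(1+|u|^2)\operatorname{Re}w+(1+|w|^2)\operatorname{Re}u}{|1+wu|^2},\qquad M(u)-M(v)=\frac{z\,(u-v)}{(1+wu)(1+wv)}.$$

Let $\psi_k$ be the function obtained by replacing $\varphi_k$ with $1$ and running the recursion down to index $0$. If $\operatorname{Re}u>0$, then $1+wu\ne0$. So by the first identity, $\psi_k$ is holomorphic in $\Omega$ with positive real part. Also $\psi_k(0)=1$. By the second identity, $\psi_k-\varphi_0=O(z^k)$ at $z=0$.

By Montel's theorem, a subsequence of $(\psi_k)$ converges locally uniformly to a holomorphic function on $\Omega$. This limit has the Taylor series of $\varphi_0$. Hence $\varphi_0$ has no poles in $\Omega$.

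**Conclusion.** Suppose $F(z_0)=0$ with $z_0\in\Omega$. Then $z_0\ne0$, and $E_0=w\varphi_0F$ vanishes at $z_0$. The series also give $zE_0'=(a-1)(F-E_0)$, so $E_0'(z_0)=0$. Thus $E_0$ has a double zero at an ordinary point of its second-order equation, and so vanishes identically. This contradicts $E_0(0)=1$. ∎

## 6. The representation: proof of (c) and (d)

**Lemma.** *Let $h$ and $Q$ be real rational functions, $f=hR-Q$ and $N\in\mathbb N_0$. Suppose that $f$ has no poles in $\Omega$ or on the banks. Suppose also that $(1-z)f\to0$ at $1$ and $f=o(z^N)$ at $\infty$, uniformly in $\Omega$. Then, with an absolutely convergent integral,*
$$f(z)=\sum_{k=0}^{N-1}\frac{f^{(k)}(0)}{k!}z^k+z^N\int_1^\infty\frac{h(x)\rho(x)\,dx}{x^N(x-z)},\qquad z\in\Omega.$$

*Proof.* We may assume $z\ne0$. Integrate
$$\frac1{2\pi i}\,\frac{z^Nf(\zeta)\,d\zeta}{\zeta^N(\zeta-z)}$$
around $\{\zeta\in\Omega:|\zeta-1|>\varepsilon,\ |\zeta|<X\}$. The residues contribute $f(z)-\sum_{k<N}f^{(k)}(0)z^k/k!$. The two circles contribute $o(1)$ as $\varepsilon\to0$ and $X\to\infty$ independently. By (a), the jump of $f$ across the cut is $2\pi i\,h\rho$. This proves the formula with an improper integral that converges at each endpoint.

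Now take $z=-1$. The integrand is real and has the sign of the rational function $h(x)\Pi(1/x)$. This sign is constant near each endpoint, so the convergence is absolute. The same then holds for every $z\in\Omega$, because $(x+1)/|x-z|$ is bounded for $x>1$. ∎

Part (c) is the case $h=1$, since $Q^{(k)}(0)=0$ for $k<N$.

For (d), apply (2) to $F$ and $G$. If $\min(a',b')>\min(a,b)$, then $R\to0$. Otherwise the two minima are equal. In that case $a'=b'$ forces $\max(a,b)\le a'=\min(a,b)$, so $G$ has a logarithm in (2) only if $F$ does. In both cases $R$ has a finite real limit, which we take as $Q$. This completes the proof of the theorem. ∎

## 7. Generalized Nevanlinna classes

The other general results of [1] on $R$, Theorems 3.1 and 3.3, follow from the same lemma.

For $f$ meromorphic in the upper half-plane, put
$$\mathcal K_f(z,w)=\frac{f(z)-\overline{f(w)}}{z-\overline w}.$$
One writes $f\in\mathcal N_\kappa$ if $\kappa$ is the largest number of negative eigenvalues of the Pick matrices $[\mathcal K_f(z_j,z_k)]$. Let $\mathfrak N=\bigcup_{\kappa\ge0}\mathcal N_\kappa$ and $\mathfrak S=\{f:f\in\mathfrak N,\ zf\in\mathfrak N\}$.

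Let $v=A/D$ be a real rational function of degree $d$ in lowest terms. Then $D(z)D(\overline w)\mathcal K_v(z,w)$ is a polynomial in $z,\overline w$. Its coefficient matrix is the $d\times d$ Bézout matrix of $A$ and $D$, which is real, symmetric and nonsingular. So the Pick matrices of $v$ have rank at most $d$. Moreover, $v\in\mathcal N_\kappa$ and $-v\in\mathcal N_{d-\kappa}$ for some $\kappa$.

**Corollary.** *For all parameters and every real rational function $h$, we have $hR\in\mathfrak N$ if and only if $h(x)\Pi(1/x)\ge0$ on $(1,\infty)$, apart from poles. Moreover, $R$ is rational if and only if $\Pi\equiv0$.*

*Proof.* Let $f=hR$. If the sign condition fails, then $h\rho<0$ on an interval containing no poles of $h$ or zeros of $F$. Take any number of distinct points $x_j$ in it. As $\varepsilon\downarrow0$,
$$\varepsilon\,[\mathcal K_f(x_j+i\varepsilon,x_k+i\varepsilon)]\to\operatorname{diag}\big(\pi h(x_j)\rho(x_j)\big).$$
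The limit is negative definite, so $f\notin\mathfrak N$.

For the converse, use Section 3 to choose a real polynomial $q\not\equiv0$ such that $q^2f$ is bounded near $1$ and has no poles in $\Omega$ or on the banks. Choose $N$ with $q^2f=o(z^{2N})$. The lemma gives
$$f=u+v^2g,\qquad v=\frac{z^N}{q},\qquad g(z)=\int_1^\infty\frac{d\mu(x)}{x-z},\qquad d\mu=\frac{q^2h\rho}{x^{2N}}\,dx,\tag{5}$$
with $u$ real and rational. Under the sign condition $\mu\ge0$, so the kernel
$$\mathcal K_g(z,w)=\int_1^\infty\frac{d\mu(x)}{(x-z)(x-\overline w)}$$
is positive semidefinite. Split the kernel of $f$ as in [1, 13]:
$$\mathcal K_f=v(z)\overline{v(w)}\,\mathcal K_g+\mathcal K_u+\big(v(z)g(z)+\overline{v(w)g(w)}\big)\mathcal K_v.$$
The first term is positive semidefinite, and the rest has rank at most $\deg u+2\deg v$. This bounds the number of negative eigenvalues of every Pick matrix of $f$; nodes at zeros of $q$ are covered by continuity. Hence $f\in\mathfrak N$.

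Finally, if $\Pi\equiv0$, then (5) with $h=1$ gives $R=u$. Conversely, a rational $R$ has no jump, so $\Pi\equiv0$. ∎

Taking $h=\pm1$ and $h=\pm z$ shows that $\pm R\in\mathfrak S$ exactly when $\pm\Pi\ge0$ on $(0,1)$. Together with the Bézout statement, applied to $R$ and $zR$ when they are rational, this is [1, Theorem 3.1].

If $\Pi\not\equiv0$ and $\omega\le1$, take $h=\Pi(1/z)^{\pm1}$ and $h=(z-\omega)\Pi(1/z)^{\pm1}$. Since $\mathfrak N$ is invariant under real translations,
$$\Pi\big(1/(z+\omega)\big)^{\pm1}R(z+\omega)\in\mathfrak S.$$
This is [1, Theorem 3.3]. The separate computation of the exact indices for the Gauss ratio [1, Theorem 3.4] is not treated here.
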